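\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\1}{\mathbf 1}

\title{Intermittency for the parabolic Anderson model with\\ rough spatial noise: a short Fourier proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the matching moment bounds of Hu, Huang, L\^e, Nualart and Tindel for the parabolic Anderson model whose noise is white in time and fractional in space, with Hurst parameter $H\in(\frac14,\frac12)$. Both bounds are read off the Fourier transform of the chaos kernels. No Feynman-Kac formula, regularization of the noise, small ball estimate or spectral theory is needed. We also show that the prefactor in the upper bound for the $n$th moment, originally stated to be independent of $n$, must grow exponentially in $n$, and we find the order of the logarithm of the $n$th moment for all $n$ and all times.
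\end{abstract}

\section{Introduction}

In \cite{HHLNT}, Hu, Huang, L\^e, Nualart and Tindel consider the equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac{\kappa}{2}\frac{\partial^2u}{\partial x^2}+u\,\dot W,
\qquad t>0,\ x\in\R,
\end{equation}
with $\kappa>0$. The Gaussian noise $\dot W$ is white in time, and in space it is the derivative of a fractional Brownian motion of index $H\in(\frac14,\frac12)$. Their main result \cite[Theorem 4.3]{HHLNT} concerns the initial condition $u_0\equiv1$. It says that for all integers $n\ge2$ and all $t\ge0$,
\begin{equation}\label{eq:original}
\exp\big(c_1n^{1+\frac1H}\kappa^{1-\frac1H}t\big)\le \E[u^n(t,x)]
\le c_3\exp\big(c_2n^{1+\frac1H}\kappa^{1-\frac1H}t\big).
\end{equation}
Their upper bound expands each chaos kernel over multi-indices, and then uses integrals over simplices and Mittag-Leffler asymptotics. Their lower bound regularizes the noise, proves a Feynman-Kac formula for the moments, applies a small ball estimate to $n$ Brownian motions, and removes the regularization.

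One correction to the statement is needed. In \cite{HHLNT} all three constants are said to be independent of $n$, $t$ and $\kappa$. For $c_3$ this is false, as we show in Remark \ref{rem:c3}; the argument in \cite{HHLNT} bounds the $L^n(\Omega)$ norm and so yields a prefactor $C^n$. We prove the lower bound exactly as stated, and the upper bound with $c_3=2^{n/2}$. This gives \eqref{eq:original} with $c_3=1$ whenever $n^{1/H}\kappa^{1-1/H}t\ge1$. Proposition \ref{prop:alltimes} gives matching bounds, with no prefactor, for all values of the parameters.

The proof stays on the Fourier side, where the $m$th chaos kernel is a product of Gaussians in variables $\eta_1,\dots,\eta_m$ and the noise contributes the weight $\prod_j|\eta_j-\eta_{j-1}|^{1-2H}$. For the upper bound, one elementary inequality splits this weight into a product, and the chaos series becomes geometric (Lemma \ref{lem:upper}). For the lower bound, we pair $u$ with a Gaussian exponential chosen to cancel the weight, and we integrate over a cube only. The chaos series then becomes the exponential series (Lemma \ref{lem:lower}).

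Several ingredients come from earlier work. The chaos expansion is the usual one \cite{HN,HHLNT}, and we apply hypercontractivity as L\^e does in \cite{Le}. Exponential weights in time are a standard way to bound chaos kernels; see for instance \cite{BCO,WXZ}. Testing against a Gaussian exponential with H\"older's inequality is also known \cite{CHSS,CDOT,BCC}. Its closest uses are by Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK}, for white or positively correlated spatial noise on metric measure spaces, and by Wang, Xia and Zheng \cite{WXZ}, for the wave equation with time-independent rough noise. The first paper estimates the pairing by confining a diffusion to a ball, and the second through the ground state of a Schr\"odinger operator. Positivity in Fourier variables is exploited in \cite{HHLNT,CHNT}, and in \cite{SSX} a second moment is bounded from below by restricting the frequencies. Our contribution is the pair of direct estimates in Lemmas \ref{lem:upper} and \ref{lem:lower}, which make the other tools unnecessary, together with the small time correction. We do not reprove the Feynman-Kac formula of \cite{HHLNT}, nor the exact asymptotics obtained from that formula in \cite{HLN,CHNT}.

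\section{Preliminaries}

Throughout, $\frac14<H<\frac12$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Fourier transforms act on space variables only, with $\cf\varphi(\xi)=\int e^{-i\xi y}\varphi(y)dy$. Put
\[
\mu(d\xi)=c_H|\xi|^{1-2H}d\xi,\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
The noise is an isonormal Gaussian process $W$ over the completion $\HH$ of $C_c^\infty((0,\infty)\times\R)$ for the inner product
\[
\langle\varphi,\psi\rangle=\int_0^\infty\!\!\int_\R\cf\varphi(s,\xi)\,\overline{\cf\psi(s,\xi)}\,\mu(d\xi)\,ds .
\]
By density, $\cf$ identifies $\HH^{\otimes m}$ with the real Hilbert space of functions $G$ that are square integrable for $(ds\,\mu(d\xi))^{\otimes m}$ and satisfy $G(s,-\xi)=\overline{G(s,\xi)}$. We write $\|\cdot\|$ for its norm.

For $f\in\HH^{\otimes m}$, let $\tilde f$ be its symmetrization and $I_m(f)=I_m(\tilde f)$ its multiple Wiener integral. We use five textbook facts, all from \cite[Chapter 1]{Nua}.

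\medskip\noindent
\emph{Isometry.} Integrals of different orders are orthogonal, and $\E[I_m(f)I_m(g)]=m!\langle\tilde f,\tilde g\rangle$. If $f$ vanishes unless its time variables are increasing, its permuted copies are orthogonal, so that $\|I_m(f)\|_2=\|f\|$.

\medskip\noindent
\emph{Exponentials.} For $h\in\HH$, let $\ce(h)=\exp(W(h)-\frac12\|h\|^2)=\sum_{m\ge0}I_m(h^{\otimes m})/m!$. Then
\begin{equation}\label{eq:exp}
\E[I_m(f)\ce(h)]=\langle f,h^{\otimes m}\rangle,\qquad
\|\ce(h)\|_q=e^{(q-1)\|h\|^2/2}\quad(q\ge1).
\end{equation}

\noindent
\emph{Nelson's hypercontractivity.} For $p\ge2$,
\begin{equation}\label{eq:nelson}
\Big\|\sum_{m\ge0}I_m(f_m)\Big\|_p^2\le\sum_{m\ge0}(p-1)^m\|I_m(f_m)\|_2^2 .
\end{equation}

\noindent
\emph{Product formula.} For symmetric $f\in\HH^{\otimes m}$ and $g\in\HH^{\otimes l}$,
\begin{equation}\label{eq:product}
I_m(f)I_l(g)=\sum_{r=0}^{m\wedge l}r!\binom mr\binom lr I_{m+l-2r}(f\otimes_rg).
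\end{equation}
With $z,z'$ denoting the uncontracted variables, the contraction is given by
\begin{equation}\label{eq:contraction}
\cf(f\otimes_rg)(z,z')=\int_{\R_+^r\times\R^r}\cf f(z,s,\xi)\,\cf g(z',s,-\xi)\,ds\,\mu^{\otimes r}(d\xi).
\end{equation}

\noindent
\emph{Skorohod integral.} Let $v\in L^2(\Omega;\HH)$ have the expansion $v(s,y)=\sum_{m\ge0}I_m(v_m(\cdot,s,y))$. Then $v$ is Skorohod integrable if and only if the series
\begin{equation}\label{eq:skorohod}
\delta(v)=\sum_{m\ge0}I_{m+1}(v_m)
\end{equation}
converges in $L^2(\Omega)$, and the sum is then its integral.

\begin{definition}
Let $p_t(x)=(2\pi\kappa t)^{-1/2}e^{-x^2/(2\kappa t)}$. A predictable random field $u$ is a mild solution of \eqref{spde} with $u_0\equiv1$ if, for each $(t,x)$, the field $v_{t,x}(s,y)=p_{t-s}(x-y)u(s,y)\1_{\{s<t\}}$ is Skorohod integrable and $u(t,x)=1+\delta(v_{t,x})$ almost surely.
\end{definition}

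Finally, we abbreviate
\begin{equation}\label{eq:constants}
\tau=\kappa^{H-1}t^H,\qquad k=\frac{Hc_H}{2},\qquad K=c_H\int_\R\frac{d\eta}{(1+\eta^2)^{2H}} .
\end{equation}
The constant $K$ is finite because $H>\frac14$, and $k<c_H<K$.

\section{Existence and uniqueness}

Let $T_m(t)=\{0<s_1<\dots<s_m<t\}$. Set $g_0=1$ and, for $m\ge1$,
\[
g_m(s,y;t,x)=\1_{T_m(t)}(s)\prod_{j=1}^mp_{s_{j+1}-s_j}(y_{j+1}-y_j),\qquad (s_{m+1},y_{m+1})=(t,x).
\]
Integrating in $y_1,\dots,y_m$, in this order, gives
\begin{equation}\label{eq:fourier}
\cf g_m(s,\xi;t,x)=\1_{T_m(t)}(s)\,e^{-ix\eta_m}\prod_{j=1}^me^{-\frac\kappa2(s_{j+1}-s_j)\eta_j^2},
\qquad \eta_j=\xi_1+\dots+\xi_j .
\end{equation}
The change of variables $\xi\mapsto\eta$ has Jacobian one, and $\xi_j=\eta_j-\eta_{j-1}$ with $\eta_0=0$.

\begin{lemma}\label{lem:upper}
For all $t>0$, $x\in\R$, $m\ge1$ and $b>0$,
\[
\|g_m(\cdot\,;t,x)\|^2\le e^{b}\big(K\tau b^{-H}\big)^m .
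\]
\end{lemma}

\begin{proof}
Define $a>0$ by $\kappa a^2t=b$. The gaps $s_{j+1}-s_j$ add up to at most $t$, so
\[
\int_{T_m(t)}\prod_{j=1}^me^{-\kappa(s_{j+1}-s_j)\eta_j^2}\,ds
\le e^{b}\prod_{j=1}^m\int_0^\infty e^{-\kappa r(a^2+\eta_j^2)}dr
=e^{b}\prod_{j=1}^m\frac1{\kappa(a^2+\eta_j^2)} .
\]
Using \eqref{eq:fourier} and replacing $\eta$ by $a\eta$, we find
\[
\|g_m\|^2\le e^{b}\Big(\frac{c_H}{\kappa a^{2H}}\Big)^m\int_{\R^m}\prod_{j=1}^m\frac{|\eta_j-\eta_{j-1}|^{1-2H}}{1+\eta_j^2}\,d\eta .
\]
By the Cauchy-Schwarz inequality, $|\eta_j-\eta_{j-1}|^2\le(1+\eta_j^2)(1+\eta_{j-1}^2)$. Each $\eta_j$ occurs in at most two numerators, so the integrand is at most $\prod_j(1+\eta_j^2)^{-2H}$. Since $\kappa a^{2H}=b^H/\tau$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:existence}
Equation \eqref{spde} with $u_0\equiv1$ has a unique mild solution, namely
\begin{equation}\label{eq:chaos}
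u(t,x)=1+\sum_{m\ge1}I_m(g_m(\cdot\,;t,x)).
\end{equation}
The series converges in $L^p(\Omega)$ for every $p\ge2$, and the law of $u(t,x)$ does not depend on $x$.
\end{theorem}

\begin{proof}
A solution has mean one. By \eqref{eq:skorohod} and the recursion
\[
g_{m+1}(\cdot\,,s,y;t,x)=p_{t-s}(x-y)\,g_m(\cdot\,;s,y)\,\1_{\{s<t\}},
\]
its $m$th chaos component is $I_m(g_m)$, by induction on $m$. This proves uniqueness.

Conversely, Lemma \ref{lem:upper} with $b$ large and \eqref{eq:nelson} show that \eqref{eq:chaos} converges in $L^p(\Omega)$, uniformly on $[0,T]\times\R$. Each term is adapted. It is also $L^2(\Omega)$-continuous in $(t,x)$, since \eqref{eq:fourier} is almost everywhere continuous in $(t,x)$ and its norm is, by scaling, a constant times $t^{mH/2}$. Hence the sum $u$ has a predictable version. By the recursion, the $m$th chaos component of $v_{t,x}$ has kernel $g_{m+1}$, so its squared norm in $L^2(\Omega;\HH)$ is $\|g_{m+1}\|^2$. These numbers are summable. Thus $v_{t,x}\in L^2(\Omega;\HH)$, and \eqref{eq:skorohod} gives $\delta(v_{t,x})=u(t,x)-1$.

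Finally, changing $x$ translates all the kernels in space, and spatial translations preserve the law of $W$.
\end{proof}

\section{Moment bounds}

From now on we take $t>0$, since $u(0,x)=1$. By Theorem \ref{thm:existence} we may also take $x=0$, and we write $u=u(t,0)$ and $g_m=g_m(\cdot\,;t,0)$. Formula \eqref{eq:fourier} then shows that $\cf g_m\ge0$.

\subsection{Two consequences of positivity}

\begin{lemma}\label{lem:lower}
For all $b,\lambda>0$ there is $h\in\HH$ such that
\[
\|h\|^2=\frac{\lambda^2}{2k\tau b^{1-H}}
\qquad\text{and}\qquad
\langle g_m,h^{\otimes m}\rangle\ge e^{-b/2}\,\frac{\lambda^m}{m!}\quad\text{for all }m\ge1 .
\]
\end{lemma}

\begin{proof}
Again let $\kappa a^2t=b$, and define $h$ by
\[
\cf h(s,\xi)=\frac{\lambda}{c_H\,a\,t}\,|\xi|^{2H-1}\,\1_{[0,t]}(s)\,\1_{[-a,a]}(\xi).
\]
This function is real and even in $\xi$, and
\[
\|h\|^2=\frac{\lambda^2}{c_Ha^2t}\int_{-a}^a|\xi|^{2H-1}d\xi=\frac{\lambda^2}{Hc_H\,a^{2-2H}t}=\frac{\lambda^2}{2k\tau b^{1-H}} .
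\]
The factor $|\xi|^{2H-1}$ cancels the density of $\mu$, so \eqref{eq:fourier} gives
\[
\langle g_m,h^{\otimes m}\rangle=\Big(\frac{\lambda}{at}\Big)^m\int_{T_m(t)}\int_{\R^m}\prod_{j=1}^m
e^{-\frac\kappa2(s_{j+1}-s_j)\eta_j^2}\,\1_{\{|\eta_j-\eta_{j-1}|\le a\}}\,d\eta\,ds .
\]
Keep only $\eta\in[0,a]^m$. On this cube every indicator equals one, and the product of the exponentials is at least $e^{-\kappa a^2t/2}=e^{-b/2}$. The set $T_m(t)\times[0,a]^m$ has volume $(at)^m/m!$, and the result follows.
\end{proof}

The next lemma takes care of odd moments, so that we never need to know the sign of $u$.

\begin{lemma}\label{lem:odd}
For every integer $n\ge2$ we have $\E[u^n]\ge\E[u^{n-1}]$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of finite sums $\sum_mI_m(f_m)$ with $f_0\ge0$ and $\cf f_m\ge0$ for $m\ge1$. Its elements have nonnegative mean. Symmetrization preserves the sign of $\cf f_m$, so \eqref{eq:product} and \eqref{eq:contraction} show that $\mathcal P$ is closed under products. If $U_N$ is the $N$th partial sum of \eqref{eq:chaos}, then $U_N$ and $U_N-1$ belong to $\mathcal P$. Hence $\E[U_N^{n-1}(U_N-1)]\ge0$. Let $N\to\infty$, using that $U_N\to u$ in $L^n(\Omega)$.
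\end{proof}

\subsection{Intermittency estimates}

\begin{theorem}\label{thm:main}
Let $\frac14<H<\frac12$, and let $u$ be the solution of \eqref{spde} with $u_0\equiv1$. For all integers $n\ge2$ and all $t\ge0$, $x\in\R$ and $\kappa>0$,
\begin{equation}\label{eq:main}
\exp\big(c_1n^{1+\frac1H}\kappa^{1-\frac1H}t\big)\le\E[u^n(t,x)]
\le2^{n/2}\exp\big(c_2n^{1+\frac1H}\kappa^{1-\frac1H}t\big),
\end{equation}
where the constants $c_1=\frac13(k/3)^{1/H}<c_2=\frac12(2K)^{1/H}$ depend only on $H$.
\end{theorem}

\begin{proof}
For real $p\ge2$, put $\theta=(p-1)\tau$, so that $\theta^{1/H}=(p-1)^{1/H}\kappa^{1-1/H}t$.

\medskip\noindent
\textit{Step 1: Upper bound.} By \eqref{eq:nelson} and Lemma \ref{lem:upper}, for every $b>0$,
\begin{equation}\label{eq:U}
\|u\|_p^2\le1+e^b\sum_{m\ge1}\big(K\theta b^{-H}\big)^m .
\end{equation}
For $b=(2K\theta)^{1/H}$ the sum equals one. Therefore
\begin{equation}\label{eq:U2}
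\|u\|_p^2\le2\exp\big((2K\theta)^{1/H}\big).
\end{equation}
Taking $p=n$ proves the upper bound in \eqref{eq:main}.

\medskip\noindent
\textit{Step 2: Lower bound.} Take $h$ from Lemma \ref{lem:lower}, and let $q$ be conjugate to $p$, so that $q-1=1/(p-1)$. H\"older's inequality and \eqref{eq:exp} give
\begin{equation}\label{eq:L}
\|u\|_p\ge\frac{\E[u\,\ce(h)]}{\|\ce(h)\|_q}
\ge\Big(1+e^{-b/2}(e^\lambda-1)\Big)\exp\Big(-\frac{\lambda^2}{4k\theta b^{1-H}}\Big).
\end{equation}
The first factor is at least $e^{\lambda-b/2}$. Choose $b=(k\theta)^{1/H}$ and $\lambda=2b$. The second factor is then $e^{-b}$, and
\begin{equation}\label{eq:L2}
\|u\|_p\ge e^{b/2}=\exp\big(\tfrac12(k\theta)^{1/H}\big).
\end{equation}
Now let $p$ be the largest even integer not exceeding $n$. Then $p\ge2n/3$ and $p-1\ge n/3$. Moreover $\E[u^n]\ge\|u\|_p^p$, trivially for even $n$ and by Lemma \ref{lem:odd} for odd $n$. Hence \eqref{eq:L2} proves the lower bound in \eqref{eq:main}.
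\end{proof}

\subsection{Small times}

Theorem \ref{thm:main} is now proved. To see that a prefactor exponential in $n$ is unavoidable, we take $b=1$ in the same two inequalities.

\begin{proposition}\label{prop:alltimes}
There are constants $c,C>0$, depending only on $H$, such that for all integers $n\ge2$ and all $t\ge0$, $x\in\R$ and $\kappa>0$,
\[
c\,\Phi\le\log\E[u^n(t,x)]\le C\,\Phi,
\qquad\text{where}\quad
\Phi=n^2\kappa^{H-1}t^H+n^{1+\frac1H}\kappa^{1-\frac1H}t .
\]
\end{proposition}

\begin{proof}
By convexity, $1+\rho(e^\lambda-1)\ge e^{\rho\lambda}$ for $\rho\in[0,1]$. Thus \eqref{eq:L} with $b=1$ and $\lambda=2k\theta e^{-1/2}$ gives $\log\|u\|_p\ge k\theta/e$.

If $2K\theta\le1$, then \eqref{eq:U} with $b=1$ gives $\|u\|_p^2\le1+2eK\theta$. If $2K\theta>1$, then \eqref{eq:U2} gives $\log\|u\|_p\le(2K\theta)^{1/H}$. Together with \eqref{eq:L2}, we obtain for all real $p\ge2$
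\[
\max\Big\{\frac{k\theta}{e},\ \frac12(k\theta)^{1/H}\Big\}\le\log\|u\|_p\le eK\theta+(2K\theta)^{1/H}.
\]
Since $\Phi=n\big(n\tau+(n\tau)^{1/H}\big)$, the claim follows by choosing $p$ as in Steps 1 and 2 above.
\end{proof}

\begin{remark}\label{rem:c3}
Suppose that the upper bound in \eqref{eq:original} holds for all $n$ and $t$, with a fixed $c_2$ and some prefactor $c_3=c_3(n)$. Take $\kappa=1$ and $t=\varepsilon n^{-1/H}$. Proposition \ref{prop:alltimes} gives
\[
\log c_3(n)\ge n\,(c\,\varepsilon^H-c_2\varepsilon),
\]
and the bracket is positive for small $\varepsilon$. So $c_3(n)$ grows at least exponentially, and it cannot be independent of $n$. On the other hand, in any region $n^{1/H}\kappa^{1-1/H}t\ge\varepsilon>0$ the factor $2^{n/2}$ in \eqref{eq:main} can be absorbed into the exponential. There \eqref{eq:original} holds with $c_3=1$ and with $c_2$ replaced by $c_2+1/(2\varepsilon)$.
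\end{remark}

\end{document}
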